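\documentclass[12pt]{article}
\usepackage{amsmath,amsfonts,amsthm}
\usepackage{times}
\def\Z{{\mathbb Z}}
\def\C{{\mathbb C}}
\def\R{{\mathbb R}}
\def\CA{{\mathcal A}}
\def\CB{{\mathcal B}}
\def\CC{{\mathcal C}}
\def\CD{{\mathcal D}}
\def\CE{{\mathcal E}}
\def\CF{{\mathcal F}}
\def\CI{{\mathcal I}}
\def\CL{{\mathcal L}}
\def\CM{{\mathcal M}}
\def\CN{{\mathcal N}}
\def\CR{{\mathcal R}}
\def\ee{{\mathbf e}}
\def\ts{\otimes}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Dom}{Dom}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Alt}{Alt}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}

\title{On the Rigidity of Real Spectral Triples \\ on the Noncommutative Torus}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
\noindent We classify the real spectral triples of minimal rank on the smooth noncommutative two-torus, for every irrational parameter and with no symmetry assumption. Up to an automorphism of the algebra each is an inner fluctuation of a flat one, and there are exactly ten spin structures. In higher dimensions we show, for centred spinor bimodules, that flatness is forced if and only if the parameter is Diophantine.
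\end{abstract}

\section{Introduction}

On an ordinary torus, Connes' axioms for a real spectral triple \cite{Connes96} allow every Riemannian metric. On the noncommutative torus, curved Dirac operators have been obtained by giving up or modifying some of the axioms (see for instance \cite{BCDS}), and one would like to know whether this is unavoidable. Hawkins \cite{Hawkins} found an obstruction to curvature in the semiclassical limit. For a fixed value of the parameter, however, the known classifications assume that the whole triple is equivariant under translations. Under this assumption Paschke and Sitarz \cite{PS} found four spin structures in dimension two, and Venselaar \cite{Ven} found $2^n$ in dimension $n$. The reconstruction theorem of \'Ca\'ci\'c \cite{Cacic} also starts from a group action.

Here we drop equivariance. We keep only the axioms and the condition that the spinor module has rank $2^{\lfloor n/2\rfloor}$, which is the multiplicity condition of the commutative theorem \cite{Connes13} and turns out to be the least possible rank. For $n=2$ and every irrational parameter we prove that such a triple is, after an automorphism of the algebra, an inner fluctuation of an equivariant one (Theorem \ref{main}). There are ten real structures, labelled by the even theta characteristics. All ten are equivariant, so the earlier lists were incomplete. For $n\ge3$ the corresponding number is $2^{n-1}(2^n+1)$. In those dimensions we prove, under one further condition on the spinor bimodule, that rigidity holds exactly for Diophantine parameters (Theorem \ref{higher}).

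That dimension two needs no Diophantine condition is perhaps unexpected, since the derivations \cite{BEJ} and the automorphisms \cite{Elliott,Kodaka} of the smooth algebra do depend on it. The small divisors are controlled by the orientation axiom. The passage from a flat connection to unitary generators follows an idea of \cite{CR,Elliott}, and the relevance of the Radon--Hurwitz numbers was noticed in \cite{Ven}. Our general reference is \cite{GBVF}.

\section{Real spectral triples without symmetry}

\subsection{The axioms and the standard triples}

Let $n\ge2$, $N=2^{\lfloor n/2\rfloor}$ and $\ee(x)=e^{2\pi ix}$, and let $\theta$ be a real antisymmetric $n\times n$ matrix. The smooth torus $\CA$ consists of the series $a=\sum_{k\in\Z^n}\hat a(k)U^k$ for which all the norms $\|a\|_s=\sum(1+|k|)^s|\hat a(k)|$ are finite, with
$$U^kU^l=\ee(\tfrac12k\cdot\theta l)\,U^{k+l},\qquad (U^k)^*=U^{-k}.$$
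These norms are submultiplicative. We write $U_1,\dots,U_n$ for the generators, $\tau(a)=\hat a(0)$, $\delta_jU^k=k_jU^k$, $\phi^k(a)=U^{-k}aU^k$ and $\phi_j(a)=U_j^{-1}aU_j$. The letter $K$ denotes constants. Put
$$w(k)=\max_j\,\mathrm{dist}\big((\theta k)_j,\Z\big).$$
{\em We assume throughout that $w(k)>0$ for $k\ne0$.} For $n=2$ this says that $\vartheta=\theta_{12}$ is irrational. Then $\CA$ is simple with trivial centre, $\tau$ is its only tracial state, and its weak closure $\CM$ on $L^2(\CA,\tau)$ is a II$_1$ factor. We call $\theta$ {\em Diophantine} if $1/w(k)$ grows at most polynomially.

From the product rule,
\begin{equation}
\|[U^k,U^l]\|_0\le2\pi\sqrt n\,|l|\,\min\{w(k),w(k+l)\}.
\label{comm}
\end{equation}
The continuous derivations of $\CA$ are, in a unique way, of the form $X=\sum t_j\delta_j+\ad h$. Here $h$ is a {\em formal} series without constant term such that
$$|h|_s:=\sum_k(1+|k|)^s\,w(k)\,|\hat h(k)|<\infty\quad\hbox{for all }s$$
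(cf.\ \cite{BEJ}). Indeed, the elements $y_j=U_j^{-1}XU_j$ satisfy $(\phi_i-1)y_j=(\phi_j-1)y_i$, which is solved mode by mode by $y_j=t_j+(\phi_j-1)h$. Thus $\tau\circ X=0$, and $X$ is inner if and only if all $t_j$ vanish and $h\in\CA$. For Diophantine $\theta$ we always have $h\in\CA$.

A {\em real spectral triple} on $\CA$ consists of a unital $*$-representation on a Hilbert space $H\neq0$, a selfadjoint $D$, an antiunitary $J$ and, for even $n$, a grading $\gamma$ which commutes with $\CA$ and anticommutes with $D$. For odd $n$ we put $\gamma=1$. With $\CE=\bigcap_m\Dom D^m$, $da=[D,a]$ and $b^o=Jb^*J^{-1}$, the axioms are as follows.
\begin{itemize}
\item {\em Regularity.} The operators $a$, $da$ and their iterated commutators with $|D|$ are bounded, and $a$, $da$ preserve each $\Dom D^m$.
\item {\em Dimension.} $D$ has compact resolvent and $O(R^n)$ eigenvalues in $[-R,R]$.
\item {\em Reality.} $J^2=\kappa$, $JD=\kappa'DJ$ and $J\gamma=\kappa''\gamma J$, with the signs of $KO$-dimension $n$ (these are $-,+,-$ for $n=2$). Moreover $[a,b^o]=[da,b^o]=0$.
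\item {\em Finiteness.} For some projection $p\in M_m(\CA)$ there is a unitary left module map $H\to L^2(\CA)^mp$ which takes $\CE$ onto $\CA^mp$.
\item {\em Orientation.} There is a Hochschild cycle $c=\sum(a_0\ts b^o)\ts a_1\ts\dots\ts a_n$ in $Z_n(\CA,\CA\ts\CA^o)=Z_n(\CA,\CA)\ts\CA^o$ with $\pi_D(c):=\sum a_0b^o\,da_1\cdots da_n=\gamma$.
\end{itemize}
The fourth axiom is finiteness together with absolute continuity, because the noncommutative integral is necessarily a multiple of $\tau$. It provides the $\CA$-valued product $(\xi|\zeta)=\xi\zeta^*$ on $\CE$. The trace of $p$ is the {\em rank} of the triple. We shall need neither Poincar\'e duality nor irreducibility.

We evaluate a Hochschild cochain $\psi$ on a chain by $\psi(a_0\ts a_1\ts\cdots)=a_0\psi(a_1,\dots)$. For an $m$-chain $c=\sum a_0\ts\dots\ts a_m$ and an $(m-1)$-cochain $\psi$, the definitions of the boundary $b$ and the coboundary $\partial$ give
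\begin{equation}
(\partial\psi)(c)=\psi(bc)+(-1)^m\sum[\,a_0\psi(a_1,\dots,a_{m-1}),\,a_m].
\label{stokes}
\end{equation}
A cup product of derivations is a cocycle. If one factor is inner, say $\ad h$, the product equals $\pm\partial\psi$, where $\psi$ is obtained by replacing that factor with $h$. Its value on a cycle is then a sum of commutators. The basic cycle is
$$c_0=\sum_{\rho\in S_n}\mathrm{sgn}(\rho)\,(U_{\rho1}\cdots U_{\rho n})^{-1}\ts U_{\rho1}\ts\dots\ts U_{\rho n}.$$

We now describe the examples. An {\em even characteristic} is a pair $\epsilon,\eta\in\{0,\frac12\}^n$ with $4\,\epsilon\cdot\eta$ even. There are $2^{n-1}(2^n+1)$ of them, so ten for $n=2$. On $L=\ell^2(\epsilon+\Z^n)$ put
\begin{equation}
U^ke_\mu=\ee(\tfrac12k\cdot\theta\mu)\,e_{\mu+k},\qquad
\nabla_je_\mu=\mu_je_\mu,\qquad
J_Le_\mu=\ee(\eta\cdot\mu)\,e_{-\mu},
\label{std}
\end{equation}
with $J_L$ antilinear. Let $\Gamma_1,\dots,\Gamma_n$ be any basis of the real span of Hermitian gamma matrices on $\C^N$, and let $\gamma$ be the chirality. Let $C$ be the charge conjugation. It is determined up to a phase by $C\Gamma_j=-\kappa'\Gamma_jC$, and satisfies $C^2=\kappa$ and $C\gamma=\kappa''\gamma C$. The {\em standard triple} of characteristic $(\epsilon,\eta)$ is
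$$H=L\ts\C^N,\qquad D_0=\sum\nabla_j\ts\Gamma_j,\qquad J=J_L\ts C.$$
Its inner fluctuations are $D=D_0+\Phi+\kappa'J\Phi J^{-1}$, where $\Phi=\sum h_j\ts\Gamma_j$ and $h_j=h_j^*\in\CA$.

\begin{lemma}\label{exist}
The standard triples and their inner fluctuations satisfy the axioms and have rank $N$. Different characteristics give nonisomorphic bimodules $H$.
\end{lemma}
\begin{proof}
We have $J_L^2e_\mu=\ee(-2\eta\cdot\mu)e_\mu=e_\mu$ and
$$(U^k)^oe_\mu=\ee(-k\cdot\eta-\tfrac12k\cdot\theta\mu)\,e_{\mu+k}.$$
Also $da=\sum X_j(a)\Gamma_j$ with $X_j=\delta_j+\ad h_j$. Reality follows. Since $D-D_0$ is bounded on every Sobolev space, $\Dom D^m=\Dom D_0^m$, and dimension and finiteness follow.

Identify $L$ with $L^2(\CA)$ by $a\mapsto ae_\epsilon$. Let $\CD^r$ be spanned by the products of matrices, left and right multiplications, and at most $r$ continuous derivations. By (\ref{comm}) its elements have Sobolev order $r$. We have $D^2\in\sum g_{ij}X_iX_j+\CD^1$ with scalar $g_{ij}$, and $[X_j,\CD^r]\subset\CD^r$. So the $r$-fold commutators of $a$ and $da$ with $D^2$ have order $r$, which is the usual criterion for regularity \cite{CM,Connes13}.

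The bimodule $\Omega^1=\CA\,d\CA$ is contained in $\CA\ts\mathrm{span}\{\Gamma_j\}$. As $\CA$ is central simple, it is the tensor product of $\CA$ with a subspace. This subspace contains $(\tau\ts\mathrm{id})(U_j^{-1}dU_j)=\Gamma_j$, so the inclusion is an equality. By (\ref{stokes}),
\begin{equation}
\pi_D(c_0)-\pi_{D_0}(c_0)\in[(\Omega^1)^n,\CA],
\label{orient}
\end{equation}
and every element of the right-hand side is the image under $\pi_D$ of a boundary. Since $\pi_{D_0}(c_0)$ is a nonzero multiple of $\gamma$, orientation holds.

Finally, $U^k(U^{-k})^oe_\mu=\ee(k\cdot(\theta\mu+\eta))e_\mu$. Thus the bimodule determines $\theta\epsilon+\eta$ modulo $\theta\Z^n+\Z^n$. Multiplying by $2$ and using $w>0$, we see that it determines $\epsilon$, and hence $\eta$.
\end{proof}

\subsection{The spinor bimodule}

Consider now an arbitrary real spectral triple. Through $J$, finiteness holds for the right action as well. So $H$ is an $\CM$-bimodule whose left and right dimensions both equal the rank. Let $\CN$ be the commutant of the right action, a II$_1$ factor. Let $\CB\subset\CN$ be the $*$-algebra of all endomorphisms of the right module $\CE$. It contains $\CA$, $d\CA$ and $\gamma$, and $d:\CA\to\CB$ is continuous by the closed graph theorem.

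Let $\CF=\CM'\cap\CN$ be the algebra of bimodule endomorphisms of $H$, and let $P:\CN\to\CF$ be the trace-preserving expectation. On $L^2(\CN)$ it is the projection onto the vectors fixed by all $\phi^k$. The selfadjoint elements $\omega(k)=U^{-k}dU^k$ form a cocycle:
$$\omega(k+l)=\phi^l\omega(k)+\omega(l).$$
Hence $P\omega(k)$ is additive in $k$. It extends to a linear map $\Gamma(v)=\sum v_j\Gamma_j$ from $\R^n$ to $\CF$, which we call the {\em symbol}.

\begin{lemma}\label{symbol}
For $v\ne0$ the operator $\Gamma(v)$ is injective.
\end{lemma}
\begin{proof}
First we show that $\omega'=\omega-\Gamma$ satisfies $\|\omega'(k)\|_{L^2}=o(|k|)$. Average the identity
$$\omega'(k)=(1-\phi^k)\omega'(l)+\phi^l\omega'(k)$$
over $l$ in a cube. The first term on the right is bounded in $k$. The second is a cocycle in $k$. By the mean ergodic theorem its values on the generators are as small as we wish when the cube is large, and the claim follows. For $\xi\in\CE$, finiteness of the right module gives $\|S\xi\|\le K_\xi\|S\|_{L^2}$ for $S\in\CN$. Therefore
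\begin{equation}
\|DU^k\xi\|=\|D\xi+\omega(k)\xi\|\le\|\Gamma(k)\xi\|+o(|k|).
\label{growth}
\end{equation}

Suppose that $|v|=1$ and $\ker\Gamma(v)\ne0$. This kernel is a closed left submodule, so it contains a unit vector of $\CM^mp$. By Kaplansky's density theorem, for each $t\in(0,1)$ there is a unit vector $\xi\in\CE$ with $\|\Gamma(v)\xi\|\le t$ and $\|(\xi|\xi)\|\le K$. Here and below the constants do not depend on $t$. The second bound gives $\sum_k|\langle\zeta,U^k\xi\rangle|^2\le K\|\zeta\|^2$ for all $\zeta\in H$.

Let $S$ be the set of $k\in\Z^n$ with $|k\cdot v|\le R$ and at distance at most $tR$ from $\R v$. For large $R$, (\ref{growth}) gives $\|DU^k\xi\|\le K'tR$ on $S$. If $Q$ is the spectral projection of $|D|$ for $[0,2K'tR]$, then
$$\tfrac34\,\#S\le\sum_{k\in S}\|QU^k\xi\|^2\le K\,\mathrm{rank}\,Q\le K''(tR)^n.$$
But $\#S$ is asymptotic to a fixed positive multiple of $t^{n-1}R^n$. For small $t$ this is a contradiction.
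\end{proof}

We call the triple {\em centred} if $\CF\subset\CB$, that is, if the bimodule endomorphisms of $H$ preserve the smooth vectors.

\begin{lemma}\label{rank}
The rank is at least $N$. If it equals $N$, then $H=L\ts\C^N$ with $L$ of left and right dimension one, $\CF=M_N(\C)$, $\CN=\CM\ts M_N(\C)$, and $J=J_L\ts C$ for some antiunitaries $J_L$, $C$.

If the triple is also centred, then $\CE=\CL\ts\C^N$ for a bimodule $\CL\subset L$, $\CB=\CA\ts M_N(\C)$, and
\begin{equation}
d=\sum\Gamma_j\delta_j+\ad\Phi
\label{dform}
\end{equation}
for a unique formal series $\Phi=\Phi^*$ with matrix coefficients and no constant term.
\end{lemma}
\begin{proof}
For a nonzero closed sub-bimodule of $H$, the product of the left and right dimensions is the index of $\CM$ in the commutant of the right action. It is at least $1$, with equality only when these two algebras coincide \cite{Jones}. So the sum of the two dimensions is at least $2$. It follows that $\CF$ is finite-dimensional, say $\CF=\bigoplus M_{N_i}(\C)$ and $H=\bigoplus L_i\ts\C^{N_i}$, and that the rank is at least $\sum N_i$.

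Suppose that $2^b$ is the largest power of $2$ dividing $N_i$. By \cite{ALP}, a real space of Hermitian $N_i\times N_i$ matrices whose nonzero elements are invertible has dimension at most $2b+1$. Lemma \ref{symbol} therefore gives $N_i\ge N$ for every $i$. This proves the inequality and describes the case of equality. The operator $J$ factorizes because it normalizes $\CF$.

In the centred case $\CE$ factorizes too, and $\CB=(\CB\cap\CM)\ts M_N(\C)$. For $x\in\CB\cap\CM$ and $\xi,\zeta\in\CE$ we have $x(\xi|\zeta)=(x\xi|\zeta)\in\CA$. The products $(\xi|\zeta)$ span a nonzero ideal, that is, all of $\CA$. Thus $x\in\CA$. The matrix entries of $d$ are now continuous derivations of $\CA$, which gives (\ref{dform}). The coefficient of $\delta_j$ is found by applying $P$ to $U_j^{-1}dU_j$, and $\Phi=\Phi^*$ follows from $(da)^*=-d(a^*)$.
\end{proof}

\begin{lemma}\label{centred}
For $n=2$ every triple of rank $2$ is centred, and $\CB$ preserves each $\Dom D^m$.
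\end{lemma}
\begin{proof}
The grading splits $\CE$ into two bimodules $\CE_\pm$ of rank one. Projections of equal trace over an irrational rotation algebra are equivalent \cite{Rieffel83}, and this passes to $\CA$ by holomorphic functional calculus. So $\CE_\pm=\CA\xi_\pm$ with $(\xi_\pm|\xi_\pm)=1$. The diagonal corners of $\CN$ are copies of $\CM$, hence those of $\CB$ are copies of $\CA$. The trace of $\CN$ is $\mathrm{Tr}\,S=\sum_\pm\langle\xi_\pm,S\xi_\pm\rangle$.

Let $\CC$ be the $*$-algebra generated by $\CA$, $d\CA$ and $\gamma$, and denote corners by subscripts. Since $d\ne0$, the span of $\CC_{-+}\CC_{+-}$ is a nonzero ideal of $\CB_{--}\simeq\CA$, so it contains the unit. Then $\CB_{-+}\subset\CC_{-+}\CB_{++}\subset\CC$, and $\CB=\CC$. By regularity, $\CB$ and $J\CB J^{-1}$ preserve each $\Dom D^m$.

Let $T\in\CF$ be a matrix unit mapping $H_+$ onto $H_-$. Then $T(a\xi_+)=au\xi_-$ for some $u\in\CM$, and we must show that $u\in\CA$. We have $P(aS)=P(Sa)$ for $a\in\CA$ and $S\in\CN$, so $P\circ d$ vanishes on commutators. Every $U^k$ with $k\ne0$ is a commutator, hence $P\circ d=0$. In particular $\mathrm{Tr}(T^*da)=0$. Writing $D\xi_+=x\xi_-$ with $x\in\CA$, this reads
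$$\langle u\xi_-,Da\xi_+\rangle=\langle u\xi_-,aD\xi_+\rangle=\tau(u^*ax)=\langle ux^*\xi_+,a\xi_+\rangle.$$
As $\CE$ is a core for $D$ and $D$ is odd, the vector $\zeta=u\xi_-$ lies in $\Dom D$ and satisfies $D\zeta=V\zeta$. Here $V$ is the left module map $a\xi_-\mapsto ax^*\xi_+$, extended by zero on $H_+$. Since $V\in J\CB J^{-1}$, induction gives $\zeta\in\Dom D^m$ for all $m$. So $\zeta\in\CE_-$ and $u\in\CA$.
\end{proof}

\subsection{The Dirac operator in dimension two}

In this subsection $n=2$ and the rank is $2$. By Lemma \ref{symbol}, $\Gamma_1$ and $\Gamma_2$ form a basis of the odd Hermitian matrices. So (\ref{dform}) becomes
$$d=\Gamma_1X_1+\Gamma_2X_2,\qquad X_j=\delta_j+\ad h_j,$$
with selfadjoint formal series $h_j$. Replacing $D$ by $D+\Phi+J\Phi J^{-1}$, with $\Phi=\sum a_j\Gamma_j$ and $a_j=a_j^*\in\CA$, adds $a_j$ to $h_j$. We call such a change a {\em fluctuation}. For Diophantine $\vartheta$ a fluctuation removes $h_j$ altogether. For the other values we use the orientation.

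\begin{lemma}\label{curv}
For every $t>0$ there is a fluctuation after which $|h_j|_0\le t$ and $[X_1,X_2]=\ad F$, where $F=-F^*\in\CA$, $\tau(F)=0$ and $\|F\|_0\le t$.
\end{lemma}
\begin{proof}
We begin with the cycle. Average the equation $\pi_D(c)=\gamma$ over conjugations by $(U^k)^o$. This replaces each $b^o$ with $\tau(b)$, so we may assume $c\in Z_2(\CA,\CA)$. The component along $\gamma$ then shows that the cocycle $Z=X_1\cup X_2-X_2\cup X_1$ takes a nonzero constant value on $c$.

Let $\CI$ be the Fr\'echet space of those $f\in\CA$ for which $\tau(f)=0$ and $\hat f(k)/w(k)$ is rapidly decreasing. By (\ref{comm}) the commutator is a continuous map $\CA\times\CA\to\CI$. By (\ref{stokes}), $Z$ therefore sends the boundaries of the completed Hochschild complex into $\CI$. Connes' resolution \cite{Connes85} identifies the homology of that complex with the Koszul homology of $\phi_1,\phi_2$ acting on $\CA$. In degree two this is the centre of $\CA$, so it is spanned by the class of $c_0$. Consequently
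\begin{equation}
W:=Z(c_0)\in\C+\CI.
\label{vol}
\end{equation}
By (\ref{stokes}), this property is unaffected by fluctuations. Direct evaluation gives
\begin{equation}
W=2+(1+\phi_2)(\phi_1-1)h_1+(1+\phi_1)(\phi_2-1)h_2+\Theta(h_1,h_2)-\Theta(h_2,h_1),
\label{W}
\end{equation}
where
$$\Theta(f,g)=\big(\phi_2(\phi_1-1)f\big)\big((\phi_2-1)g\big)-\big(\phi_1(\phi_2-1)f\big)\big((\phi_1-1)g\big).$$

Next we locate the small divisors. After a fluctuation, $h=(h_1,h_2)$ is supported on
$$\CR=\{k:\ |k|\ge2,\ w(k)\le|k|^{-4}\},$$
because the rest of the series is smooth. Let $p_\nu/q_\nu$ be the convergents of $\vartheta$ and put $\sigma_\nu=\vartheta-p_\nu/q_\nu$, so that $q_\nu|\sigma_\nu|>1/(2q_{\nu+1})$. For $k\in\CR$ let $m_i$ be the integer nearest to $k_i\vartheta$. If $k_i\neq0$, then $|\vartheta-m_i/k_i|<1/(2k_i^2)$, so $m_i/k_i$ is a convergent by Legendre's theorem. Since $|m_1k_2-m_2k_1|\le2|k|^{-3}<1$, this convergent does not depend on $i$. Thus $\CR$ splits into finite symmetric blocks $\CR_\nu\subset q_\nu\Z^2$, and
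\begin{equation}
|k|^{-4}\ge w(k)\ge q_\nu|\sigma_\nu|>\frac1{2q_{\nu+1}}\qquad(k\in\CR_\nu).
\label{block}
\end{equation}
Write $h=\sum h^\nu$ accordingly. We compare $W$ with the formal curvature
$$F=\delta_1h_2-\delta_2h_1+[h_1,h_2].$$

Consider first the terms involving two different blocks. If $l\in\CR_\lambda$, $k\in\CR_\nu$ and $\lambda<\nu$, then (\ref{block}) gives
$$w(l)\ge\frac1{2|k|},\qquad w(k+l)\ge w(l)-w(k)\ge\frac1{4|k|}.$$
Both $\Theta(U^k,U^l)$ and $\Theta(U^l,U^k)$ are multiples of $U^{k+l}$ of size at most $Kw(k)w(l)$. So the mixed terms of $W$ are absolutely summable in $\CI$. Likewise $\|[U^k,U^l]\|_0\le K|k||l|w(k)w(l)$, so the mixed terms of $F$ are absolutely summable in $\CA$.

Let $W^\nu$ and $F^\nu$ be the sums of the linear and quadratic terms involving $h^\nu$ alone. Their nonzero frequencies $k$ belong to $q_\nu\Z^2$, so $w(k)\le|\sigma_\nu||k|$. By (\ref{block}) they lie in the annuli $q_\nu\le|k|<q_{\nu+1}$, which are disjoint. Hence (\ref{vol}) implies
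\begin{equation}
\sum_\nu|\sigma_\nu|^{-1}\,\|W^\nu-\tau(W^\nu)\|_s<\infty\quad\hbox{for all }s.
\label{Wsum}
\end{equation}
Fix $\nu$ and write $\sigma=\sigma_\nu$. For $k,l\in q_\nu\Z^2$ we have $\phi_1U^k=\ee(-\sigma k_2)U^k$, $\phi_2U^k=\ee(\sigma k_1)U^k$ and
$$[U^k,U^l]=\big(1-\ee(-\sigma(k_1l_2-k_2l_1))\big)U^kU^l.$$
Taylor's formula gives
\begin{align*}
(1+\phi_2)(\phi_1-1)U^k&=-4\pi i\sigma\,\delta_2U^k+O(\sigma^2|k|^2)\,U^k,\\
(1+\phi_1)(\phi_2-1)U^k&=4\pi i\sigma\,\delta_1U^k+O(\sigma^2|k|^2)\,U^k,\\
\Theta(U^k,U^l)&=2\pi i\sigma\,[U^k,U^l]+O(|\sigma|^3|k|^2|l|^2)\,U^{k+l},
\end{align*}
with absolute constants. Inserting this in (\ref{W}) and using $|\sigma|\le w(k)$ on $\CR_\nu$, we obtain
$$\|W^\nu-4\pi i\sigma F^\nu\|_s\le K|\sigma|\,\big(|h^\nu|_{s+2}+|h^\nu|_{s+2}^2\big).$$
Since $\tau(F^\nu)=0$, (\ref{Wsum}) now shows that $\sum_\nu\|F^\nu\|_s<\infty$ for all $s$.

Thus $F$, summed by blocks, converges absolutely in $\CA$. The identity $[X_1,X_2]=\ad F$ holds for finite truncations of $h$ and passes to the limit. Removing finitely many blocks from $h$ is a fluctuation, and it makes $|h_j|_0$ and $\|F\|_0$ as small as required.
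\end{proof}

\begin{lemma}\label{flatten}
There is a fluctuation after which $X_1$ and $X_2$ commute and their common kernel is $\C$.
\end{lemma}
\begin{proof}
Apply Lemma \ref{curv} with $t=10^{-3}$ and put $Y_j=\ad h_j$. For integers $s\ge1$,
$$(1+|k+l|)^s\le(1+|l|)^s+K_s(1+|k|)^s(1+|l|)^{s-1}.$$
Together with (\ref{comm}) this gives
\begin{equation}
\|Y_ja\|_0\le9|h_j|_0\,\|a\|_1,\qquad\|Y_ja\|_s\le9t\,\|a\|_{s+1}+K_s\|a\|_s.
\label{tame}
\end{equation}
A fluctuation changes $F$ into $F+X_1a_2-X_2a_1+[a_1,a_2]$. Take $a_1=-\delta_2f$ and $a_2=\delta_1f$, where $f=-f^*$ and $\tau(f)=0$. With $\Delta=\delta_1^2+\delta_2^2$, the new curvature vanishes if $f$ is a fixed point of
$$Gf=-\Delta^{-1}\big(F+Y_1\delta_1f+Y_2\delta_2f+[\delta_1f,\delta_2f]\big).$$
The bracket is skew-adjoint and has trace zero, and on such elements $\|\Delta^{-1}g\|_{s+2}\le4\|g\|_s$. So
$$\|Gf\|_2\le4\big(t+18t\|f\|_2+2\|f\|_2^2\big).$$
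Thus $G$ preserves the ball $\|f\|_2\le8t$, and its Lipschitz constant there is at most $200t$. The iterates $G^m(0)\in\CA$ converge in the norm $\|\cdot\|_2$ to a fixed point $f$. For $s\ge1$, (\ref{tame}) gives
$$\|Gg\|_{s+2}\le72t\,\|g\|_{s+2}+K_s(1+\|g\|_{s+1})^2.$$
By induction on $s$ the iterates are bounded in every norm, so $f\in\CA$.

After this fluctuation $|h_j|_0\le5t$. If $X_1a=X_2a=0$ and $\tau(a)=0$, the first estimate in (\ref{tame}) gives
$$\|a\|_1\le2(\|\delta_1a\|_0+\|\delta_2a\|_0)\le180t\,\|a\|_1,$$
and $a=0$.
\end{proof}

\subsection{The real structure}

The next lemma holds for every $n$.

\begin{lemma}\label{basis}
Consider a centred triple of rank $N$. Let $\nabla_1,\dots,\nabla_n$ be commuting symmetric operators on $\CL$ with $[\nabla_j,a]=X_ja$, where the $X_j$ are continuous derivations of $\CA$ with common kernel $\C$. Suppose that, for some Hermitian matrix $\Psi$, the operator $D_0=\sum\nabla_j\ts\Gamma_j+\Psi$ differs from $D$ by a bounded operator preserving each $\Dom D^m$.
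\begin{itemize}
\item[(a)] $L$ has an orthonormal basis of joint eigenvectors $e_\mu$, $\nabla_je_\mu=\mu_je_\mu$. The eigenvalues $\mu$ are simple and tend to infinity, and $\CL$ consists of the rapidly decreasing series in the $e_\mu$. For each $\mu$, the map $a\mapsto ae_\mu$ is an isometry of $\CA\subset L^2(\CA)$ onto $\CL$, and the basis vectors are images of unitaries.
\item[(b)] If moreover $X_j=\delta_j$, $J_L\nabla_j=-\nabla_jJ_L$ and $J_L^2=1$, then the basis can be chosen so that (\ref{std}) holds with an even characteristic.
\end{itemize}
\end{lemma}
\begin{proof}
(a) The operator $D_0$ has compact resolvent and $\Dom D_0^m=\Dom D^m$. Its eigenspaces are finite-dimensional subspaces of $\CE$ preserved by the $\nabla_j$. So the joint eigenvectors in $\CL$ span a dense subspace of $L$. At the eigenvalue $\mu$ we have $D_0=\Gamma(\mu)+\Psi$. By Lemma \ref{symbol}, the eigenvalues tend to infinity and $\CL$ has the stated form.

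For a unit eigenvector $\xi$ and $a\in\CA$,
$$0=\langle\xi,[\nabla_j,a]\xi\rangle=\tau\big(X_j(a)(\xi|\xi)\big)=-\tau\big(a\,X_j(\xi|\xi)\big).$$
Hence $(\xi|\xi)=1$. As $L$ has dimension one, $a\mapsto a\xi$ extends to a unitary onto $L$. Its inverse $\zeta\mapsto(\zeta|\xi)$ takes $\CL$ to $\CA$. Any other unit eigenvector is $u\xi$ with $uu^*=1$. If it has the same eigenvalue, then $X_ju=0$ and $u$ is a scalar.

(b) The vectors $U^k\xi$ form an eigenbasis, so the spectrum is a coset of $\Z^n$. By the assumption on $J_L$ it is symmetric, hence equal to $\epsilon+\Z^n$ with $\epsilon\in\{0,\frac12\}^n$. The choice $e_{\epsilon+k}=\ee(-\frac12k\cdot\theta\epsilon)U^ke_\epsilon$ gives the representation (\ref{std}). Write $J_Le_\mu=\chi(\mu)e_{-\mu}$. Then
$$(U^k)^oe_\mu=\frac{\chi(-\mu-k)}{\chi(-\mu)}\,\ee(-\tfrac12k\cdot\theta\mu)\,e_{\mu+k}.$$
This commutes with $\CA$ only if the quotient is independent of $\mu$. So $\chi(\mu)$ is a constant times $\ee(\eta\cdot\mu)$, with $\eta\in[0,1)^n$. A common change of phase of the basis removes the constant. Finally, $J_L^2=1$ means that $2\eta\cdot\mu\in\Z$ on $\epsilon+\Z^n$. This says that $(\epsilon,\eta)$ is an even characteristic.
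\end{proof}

We arrive at the main result.

\begin{theorem}\label{main}
Let $n=2$ and let $\vartheta$ be any irrational number. Every real spectral triple on $\CA$ has rank at least $2$. Up to unitary equivalence and an automorphism of $\CA$, those of rank $2$ are exactly the following. The Hilbert space has a basis $e_{\mu,\pm}$, $\mu\in\epsilon+\Z^2$, the algebra acts as in (\ref{std}), and
\begin{gather*}
\gamma e_{\mu,\pm}=\pm e_{\mu,\pm},\qquad
Je_{\mu,\pm}=\pm\,\ee(\eta\cdot\mu)\,e_{-\mu,\mp},\qquad
D=D_0+\Phi+J\Phi J^{-1},\\
D_0=\begin{pmatrix}0&\bar z_1\nabla_1+\bar z_2\nabla_2\\ z_1\nabla_1+z_2\nabla_2&0\end{pmatrix},\qquad
\Phi=\begin{pmatrix}0&a^*\\a&0\end{pmatrix}.
\end{gather*}
Here $z_1,z_2\in\C$ are independent over $\R$, $a\in\CA$, and $(\epsilon,\eta)$ is one of the ten even characteristics.

Triples with different characteristics are never related by a unitary intertwining the representations and the real structures. For Diophantine $\vartheta$ no automorphism is needed.
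\end{theorem}
\begin{proof}
By Lemmas \ref{exist} and \ref{rank} it remains to put a triple of rank $2$ into this form. It is centred by Lemma \ref{centred}. Let $D_0$ be the fluctuation of $D$ given by Lemma \ref{flatten}. For Diophantine $\vartheta$, choose instead the one with $X_j=\delta_j$. The operator $D_0$ is odd and commutes with $J$. So $D_0=\sum\nabla_j\ts\Gamma_j$, with symmetric operators $\nabla_j$ on $\CL$ satisfying $[\nabla_j,a]=X_ja$.

In $J=J_L\ts C$ the factor $C$ anticommutes with $\gamma$ and has scalar square. Up to a phase it is therefore one of the maps
$$C_\pm(x,y)=(\pm\bar y,\bar x),\qquad C_\pm^2=\pm1,\qquad C_\pm\Gamma_j=\pm\Gamma_jC_\pm.$$
Correspondingly, $J_L^2=\mp1$ and $J_L\nabla_j=\pm\nabla_jJ_L$. In both cases $[\nabla_1,\nabla_2]$ commutes with $J_L$. It commutes with the left action because $[X_1,X_2]=0$, and hence with the right action too. So it is a scalar. This scalar is imaginary and commutes with an antiunitary, so it is zero.

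By Lemma \ref{centred}, $D-D_0$ preserves each $\Dom D^m$, and Lemma \ref{basis}(a) applies. If $C=C_+$, then $J_L$ preserves each line $\C e_\mu$, which is impossible when $J_L^2=-1$. Thus $C=C_-$.

By the same lemma, the joint eigenspaces of $X_1,X_2$ in $\CA$ are lines spanned by unitaries, and $\CA$ consists of the rapidly decreasing series in these unitaries. Their eigenvalues form a discrete subgroup of $\R^2$. This subgroup has rank two, since $\CA$ is not commutative. Let $u_1,u_2$ correspond to a basis of it. Then $u_1u_2=\ee(\vartheta')u_2u_1$ for some $\vartheta'$, and $\CA$ is the smooth torus with generators $u_1,u_2$ and the same trace. The number $\vartheta'$ is irrational because the centre is trivial. Irrational rotation $C^*$-algebras are isomorphic only if $\vartheta'\equiv\pm\vartheta$ modulo $\Z$ \cite{PV,Rieffel81}. After interchanging $u_1$ and $u_2$ if necessary, $U_j\mapsto u_j$ is therefore an automorphism of $\CA$.

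Compose the representation with this automorphism, and make dual real linear changes of the $\nabla_j$ and the $\Gamma_j$. Then $X_j=\delta_j$, and Lemma \ref{basis}(b) completes the proof.
\end{proof}

\section{Higher-dimensional tori}

We call a centred triple of rank $N$ {\em flat} if
$$D=\sum\nabla_j\ts\Gamma_j+\Phi+\kappa'J\Phi J^{-1},$$
where $\Phi=\Phi^*\in\CA\ts M_N(\C)$, and the $\nabla_j$ are operators on $\CL$ with $[\nabla_j,a]=\delta_ja$ and scalar commutators $[\nabla_i,\nabla_j]$. We call $\Phi$ a {\em potential}. A triple is {\em equivariant} if there is a strongly continuous unitary representation $V$ of $\R^n$ which commutes with $D$, $J$ and $\gamma$ and satisfies $V_xU^kV_x^{-1}=e^{ik\cdot x}U^k$.

\begin{lemma}\label{flat}
A centred triple of rank $N$ is flat whenever the series $\Phi$ in (\ref{dform}) is smooth.

An equivariant triple of rank $N$ is centred and flat. If its symbol spans the gamma matrices, it is a standard triple with a potential added.
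\end{lemma}
\begin{proof}
Put $D_0=D-\Phi-\kappa'J\Phi J^{-1}$. For a Hermitian matrix $T$ let $D_T$ be the partial trace of $TD_0$, an operator on $\CL$. Then
$$[D_T,a]=\sum\tr(T\Gamma_j)\,\delta_ja,\qquad J_LD_TJ_L^{-1}=\kappa'D_{CTC^{-1}}.$$
Suppose that $T$ is orthogonal to all $\Gamma_j$. Then $D_T$ commutes with the left action, so it is a right multiplication by Lemma \ref{rank}. Hence $D_{CTC^{-1}}$ is a left multiplication. No nonzero combination of the $\delta_j$ is inner, so $CTC^{-1}$ is also orthogonal to all $\Gamma_j$, and $D_T$ is a scalar.

Therefore $D_0=\sum\nabla_j\ts\Gamma_j+\Psi$, where $[\nabla_j,a]=\delta_ja$ and $J_L$ normalizes the real span of the $\nabla_j$. The constant matrix $\Psi=\frac12(\Psi+\kappa'J\Psi J^{-1})$ can be included in the potential. The commutators $[\nabla_i,\nabla_j]$ commute with the left action and their span is normalized by $J_L$. So they are scalars, and the triple is flat.

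Now let the triple be equivariant. Since $V$ preserves the eigenspaces of $D$, the weight vectors lying in $\CE$ span a dense subspace of $H$. The operator $U^k$ shifts weights by $k$. Take orthonormal bases of the weight spaces for a set of representatives modulo $\Z^n$. By the rank condition they comprise $N$ vectors $\xi_i\in\CE$. These satisfy $(\xi_i|\xi_j)=\delta_{ij}$, so $\CE=\bigoplus\CA\xi_i$. As $V$ normalizes $\CF$, this algebra is spanned by operators which send weight vectors to weight vectors. Hence the triple is centred.

The generators of $V$ have the form $\partial_j\ts1+1\ts S_j$ with traceless matrices $S_j$, and $J_L\partial_j=-\partial_jJ_L$. By uniqueness, $\Phi$ is $V$-invariant, that is, $[S_j,\hat\Phi(k)]=-k_j\hat\Phi(k)$. So $\Phi$ is a finite sum and the triple is flat.

The operator $\nabla_j-\partial_j$ is a right multiplication. It follows that $\nabla_j+J_L\nabla_jJ_L^{-1}$ induces an inner derivation. Being a combination of the $\nabla_l$, it vanishes. Then $\nabla_j-\partial_j$ is also a left multiplication, hence a scalar, and the $\nabla_j$ commute. From $JD_0=\kappa'D_0J$ we get $C\Gamma_j=-\kappa'\Gamma_jC$. If the symbol spans the gamma matrices, this forces $C^2=\kappa$ and so $J_L^2=1$.

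Finally, $\CA\,d\CA$ is the tensor product of $\CA$ with a space of matrices, and this space contains every $\hat\Phi(k)$. So $\Phi\in\CA\,d\CA$, and $\Phi$ preserves each $\Dom D^m$. Lemma \ref{basis}(b) now applies.
\end{proof}

\begin{lemma}\label{counter}
If $n\ge3$ and $\theta$ is not Diophantine, there is a centred triple of rank $N$ which does not become flat after any automorphism of $\CA$.
\end{lemma}
\begin{proof}
Choose $k_m\in\Z^n$ with $|k_1|\ge2$, $|k_{m+1}|\ge2|k_m|$ and $w(k_m)\le|k_m|^{-m}$. Let $r_m$ be the difference between $\theta k_m$ and a nearest integer vector. Since $n\ge3$, there is a unit vector $v_m$ orthogonal to both $k_m$ and $r_m$. Put
$$f_m=|k_m|^{-1}(U^{k_m}+U^{-k_m}),\qquad(h_1,\dots,h_n)=\sum_mv_mf_m.$$
The series converges in operator norm, and all $|h_j|_s$ are finite. In the standard triple with $\epsilon=\eta=0$, replace $D_0$ by
$$D=\sum X_j\ts\Gamma_j,\qquad X_j=\delta_j+\ad h_j.$$
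Using (\ref{comm}) for $|l|\le|k|$ and the trivial bound otherwise, we see that $\ad U^k$ has norm at most $K_s(1+w(k)|k|^{s+1})$ on the Sobolev space of order $s\geq0$. So $D-D_0$ is bounded on every Sobolev space. The proof of Lemma \ref{exist} then gives all the axioms, provided that (\ref{orient}) holds.

To check (\ref{orient}), expand $\pi_D(c_0)$ multilinearly, using
$$d=\sum_j\Gamma_j\delta_j+\sum_m\Gamma(v_m)\ad f_m.$$
It is enough to write each term containing an $\ad$ as $\sum_j[g_j,U_j]$, with $g_j\in(\Omega^1)^n$ summable in every norm.

Take a term with at least two factors $\ad$, and let $m$ be the largest index in it. Keep one factor $\ad f_m$ and apply (\ref{stokes}) to another. This gives $\|g_j\|_s\le K_s|k_m|^{ns}w(k_m)$. There are $O(m^n)$ such terms for each $m$, so their sum converges.

For the terms with one factor $\ad$, note that
$$U_j^{-1}[U^{\pm k_m},U_j]=\big(\mp2\pi i\,r_{m,j}+O(w(k_m)^2)\big)U^{\pm k_m},$$
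and that moving $U^{\pm k_m}$ past a generator costs a factor $1+O(w(k_m))$. Let $\Alt$ denote the antisymmetrized product. The first-order part of the total coefficient of $U^{\pm k_m}$ is proportional to
$$\sum_jr_{m,j}\Alt(\Gamma_1,\dots,\Gamma_{j-1},\Gamma(v_m),\Gamma_{j+1},\dots,\Gamma_n)
=(r_m\cdot v_m)\Alt(\Gamma_1,\dots,\Gamma_n)=0.$$
So this coefficient is $O(w(k_m)^2)$. For a suitable $j$ we have $U^{\pm k_m}=[g,U_j]$ with $\|g\|_s\le K_s|k_m|^s/w(k_m)$. These terms are therefore summable as well, and (\ref{orient}) is proved.

The bimodule is the standard one, so the triple is centred. In a flat triple the matrix entries of $d$ commute modulo inner derivations, and this property is invariant under automorphisms. Here $[X_i,X_j]$ is given by the formal series $\delta_ih_j-\delta_jh_i+[h_i,h_j]$. The last term is bounded, so its Fourier coefficients tend to zero. The coefficients at $k_m$ therefore form the bivector $|k_m|^{-1}k_m\wedge v_m+o(1)$, whose norm tends to $1$. Hence some $[X_i,X_j]$ is not inner.
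\end{proof}

\begin{theorem}\label{higher}
Let $n\ge3$. Every real spectral triple on $\CA$ has rank at least $N$. The centred triples of rank $N$ are all flat, up to automorphisms of $\CA$, if and only if $\theta$ is Diophantine. In that case no automorphism is needed.

Whether or not $\theta$ is Diophantine, the equivariant triples of rank $N$ are flat. Those whose symbol spans the gamma matrices carry exactly $2^{n-1}(2^n+1)$ inequivalent real structures.
\end{theorem}
\begin{proof}
The bound on the rank is Lemma \ref{rank}. For Diophantine $\theta$ the series $\Phi$ in (\ref{dform}) is smooth, so Lemmas \ref{flat} and \ref{counter} give the equivalence. The equivariant statements follow from Lemmas \ref{flat} and \ref{exist}.
\end{proof}

\section{Conclusions}

On an irrational two-torus, translation symmetry is a consequence of the axioms, up to a gauge potential. In minimal rank, a curved geometry can thus be obtained only by changing an axiom. The mechanism is particular to dimension two: near a rational number, the deviation of the volume form from a constant is proportional to the curvature of the frame $X_1,X_2$. In dimension three there is already room to bend the frame while keeping its volume.

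The four structures of \cite{PS} are those with $\eta=0$. The order-one equations in that paper involve the phases $\phi,\psi$ of $J$ only through $e^{2i\phi}$ and $e^{2i\psi}$. The value $\pi$ therefore also admits linear solutions, and this accounts for the other six. In the commutative case they are excluded by the extra requirement $a^o=a$, which cannot be imposed here. The eigenvalues $\pm|z_1\mu_1+z_2\mu_2|$ of $D_0$ do not depend on $\eta$, so there are inequivalent spin structures that are isospectral for every flat metric. The three unfluctuated triples with $\epsilon=0\ne\eta$ have harmonic spinors but no central vectors. They differ from all four earlier ones even when automorphisms are allowed.

For $n\ge3$ our result is less complete. We have not proved that a non-equivariant triple of minimal rank must be centred, since the Dirac equation used in Lemma \ref{centred} relies on the half-spinor modules having rank one.

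\end{document}
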